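\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}_\delta}
\newcommand{\A}{\bm{A}}
\newcommand{\x}{\bm{x}}
\newcommand{\bv}{\bm{v}}
\newcommand{\z}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\yq}{\dot{\bm{y}}}
\newcommand{\Del}{\bm{\Delta}}

\title{A Short Proof of Uniform Recovery for\\ Quantized Corrupted Sensing}
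\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the uniform recovery theorem of Chen, Liu,
Ding and Ng for quantized corrupted sensing. The theorem says that one draw of
a sub-Gaussian matrix and a uniform dither allows constrained Lasso to recover
every structured signal and corruption at the rate $O(m^{-1/2})$. The original
proof handles the jumps of the quantizer by locating and counting the
measurements that a perturbation can push across a threshold. We integrate the
quantizer instead. Monotonicity bounds the quantization term by an increment
of a periodic Lipschitz potential, the dither centers this increment, and the
standard tail bound for sub-Gaussian processes finishes the proof. The theorem
is obtained at full strength. The same lemma yields the companion theorems for
unconstrained Lasso and for generative priors. For unconstrained Lasso it also
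removes a loss in the structure parameters that was left as an open question.
\end{abstract}

\section{Introduction}

Quantized corrupted sensing asks for a signal $\x^\star\in\R^n$ and a
corruption $\bv^\star\in\R^m$ given
\begin{equation}\label{eq:model}
 \yq=\Q(\bm\Phi\x^\star+\sqrt m\,\bv^\star+\bm\epsilon+\bm\tau).
\end{equation}
Here $\bm\Phi$ is an $m\times n$ sensing matrix, $\bm\epsilon$ is noise, $\Q$
is the uniform quantizer with step $\delta$, and $\bm\tau$ is a random dither.
Both unknowns have some structure, such as sparsity or low rank. For
sub-Gaussian $\bm\Phi$, the problem without quantization was treated in
\cite{CL}, and the problem without corruption in \cite{TR,XJ}. Sun, Cui and
Liu \cite{SCL} showed that Lasso recovers a pair fixed in advance from
\eqref{eq:model}.

\textbf{The Difficulty of Uniformity:} Chen, Liu, Ding and Ng \cite{CLDN}
proved that one draw of $(\bm\Phi,\bm\epsilon,\bm\tau)$ serves \emph{all}
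structured pairs, with nearly the same error. The obstacle is that $\Q$ jumps,
so an estimate on a net does not pass to nearby points by continuity. They
overcome it with a long covering argument \cite[Appendix B]{CLDN}, which to
our knowledge is the only existing proof of their theorem. We show that the
jumps need no analysis at all, because they all go upward.

\subsection{Main Results}
\begin{itemize}
\item \textbf{Structured Priors via Constrained Lasso:} We prove the main
theorem of \cite{CLDN}, with the same sample size and error bound and no loss
in probability (Theorem~\ref{thm:main}). Everything that concerns the
quantizer is contained in the scalar inequality \eqref{eq:scalar} and in
Lemma~\ref{lem:key}.
\item \textbf{Structured Priors via Unconstrained Lasso:} We prove the second
theorem of \cite{CLDN} for a wider range of regularization parameters
(Theorem~\ref{thm:un}). This closes its gap with constrained Lasso, up to
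logarithmic factors, for sparse and low-rank priors.
\item \textbf{Generative Priors:} The third theorem of \cite{CLDN} follows
from the proof of the first and two entropy estimates
(Theorem~\ref{thm:gen}).
\end{itemize}

\subsection{Technical Contributions and Technically Related Works}

\textbf{A Sketch of our Techniques:} Let $P$ be the primitive of the sawtooth
$\Q(a)-a$. Since $\Q$ is nondecreasing,
\[
 (\Q(a)-a)\,b\le P(a+b)-P(a)+\tfrac12b^2 .
\]
The quadratic loss of Lasso absorbs the term $\frac12b^2$. What remains is an
increment of $P$. It is centered under dithering because $P$ is periodic, and
it is sub-Gaussian because $P$ is Lipschitz. Beyond elementary facts, the main
proof uses only Talagrand's comparison inequality and the matrix deviation
inequality. Neither involves a quantizer, and both are already used for the
linear model with a fixed signal \cite{CL}. We use no lemma proved in
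\cite{CLDN}.

\begin{itemize}
\item \textbf{Comparing with \cite{CLDN,XJ}:} The proof in \cite{CLDN}, which
refines an argument of \cite{XJ}, goes through a quantized product embedding
(QPE). It counts the measurements near a threshold, those moved far by a
perturbation of the signal, and those moved far by a perturbation of the
corruption. It then estimates the exceptional and the remaining measurements
separately, with repeated use of an order statistics bound from \cite{DM}. All
of these steps disappear here. We keep the standard treatment of the linear
terms and one union bound over a net.
\item \textbf{Comparing with \cite{GS,CSNL,ABC}:} These works treat general
nonlinear observations, with no structured corruption to recover. In
\cite{GS,CSNL} a discontinuous link is replaced by a Lipschitz approximation,
whose Lipschitz constant grows as the target error shrinks. The recent paper
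\cite{ABC} obtains near non-uniform rates for Gaussian matrices and piecewise
Lipschitz links, by a covering argument with a small-ball estimate near the
jumps. Our argument needs neither an approximation nor a small-ball estimate.
Unlike those works, it relies on monotonicity.
\item \textbf{Earlier Uses of the Ingredients:} Integrating a monotone link
gives the matching loss of \cite{AHW}. The gap in the inequality above is a
ReLU loss of the kind minimized by Jung, Maly, Palzer and Stollenwerk
\cite{JMPS}, whose work is the closest to ours in this respect. They use the
loss as a different decoder and analyze it with the tessellation results of
\cite{DM}. Bounding subgradients by differences of a convex function, and
reducing to a sphere of fixed radius, are classical in convex M-estimation
\cite{Pol,Nie}. Our contribution is to use the primitive inside the analysis
of ordinary Lasso, where it makes uniformity a question about a process with
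sub-Gaussian increments.
\end{itemize}

\subsection{Paper Outline}
Section~\ref{sec:pre} fixes notation and proves the scalar inequality.
Section~\ref{sec:main} proves the key lemma and the three theorems, and
Section~\ref{sec:end} concludes. Appendix~\ref{app:aux} contains the standard
tools. Appendix~\ref{app:qpe} derives the QPE used in \cite{CLDN} as a
by-product. The main theorem does not depend on Sections~\ref{sec:un}
and~\ref{sec:gen} or on Appendix~\ref{app:qpe}.

\section{Preliminaries}\label{sec:pre}
We write $\B_2^d(\rho)$ for the Euclidean ball of radius $\rho$ in $\R^d$,
$\mathbb S^{d-1}$ for the unit sphere, and $\B_f$ for the unit ball of a norm
$f$. The descent cone of $f$ at $\x$ is
$\D_f(\x)=\{\bm c: f(\x+t\bm c)\le f(\x)\text{ for some }t>0\}$. The letters
$C,C_i$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$.

\subsection{Sub-Gaussian Random Variable}
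Let $\|Y\|_{\psi_2}=\inf\{t>0:\mathbb E\exp(Y^2/t^2)\le2\}$. For a random
vector, take the supremum of this norm over its marginals in unit directions.
Independent centered variables satisfy \cite[Prop.~2.6.1]{Ver}
\begin{equation}\label{eq:sum}
 \Big\|\sum_iY_i\Big\|_{\psi_2}^2\lesssim\sum_i\|Y_i\|_{\psi_2}^2 .
\end{equation}

\subsection{Kolmogorov Entropy and Gaussian Width}
For bounded $\T\subset\R^d$, let $\mathscr H(\T,\rho)$ be the logarithm of the
least size of a Euclidean $\rho$-net of $\T$ contained in $\T$. Put
$\T^{(\rho)}_{\rm loc}=(\T-\T)\cap\B_2^d(\rho)$ and
$\rad(\T)=\sup_{\bu\in\T}\|\bu\|_2$. With $\bm g$ standard Gaussian and
$t\ge0$, let
\[
 \omega(\T)=\mathbb E\sup_{\bu\in\T}\langle\bm g,\bu\rangle,\qquad
 \gamma(\T)=\mathbb E\sup_{\bu\in\T}|\langle\bm g,\bu\rangle|,\qquad
 w_t(\T)=\gamma(\T)+t\rad(\T),
\]
all taken to be zero for the empty set. We have
$\omega\le\gamma\le2\omega+\rad$, with $\omega=\gamma$ for symmetric sets, and
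$\gamma(\B_2^d(\rho))\le\rho\sqrt d$. The functional $w_t$ is positively
homogeneous, is subadditive under Minkowski sums and Cartesian products, and
is unchanged when the origin is added to the set.

\subsection{Dithered Uniform Quantization}
The quantizer $\Q(a)=\delta(\lfloor a/\delta\rfloor+\frac12)$ acts entrywise
on vectors. The function $\Q(a)-a$ is $\delta$-periodic, is bounded by
$\delta/2$ in absolute value, and has integral zero over a period. Hence
\[
 P(a)=\int_0^a(\Q(s)-s)\,\mathrm ds
\]
is \emph{$\delta$-periodic} and \emph{$\frac\delta2$-Lipschitz}. As $\Q$ is
nondecreasing, $\Q(a)\,b\le\int_a^{a+b}\Q(s)\,\mathrm ds$ for $b$ of either
sign. Subtracting $ab$ gives
\begin{equation}\label{eq:scalar}
 (\Q(a)-a)\,b\le P(a+b)-P(a)+\tfrac12b^2\qquad\text{for all }a,b\in\R .
\end{equation}

\section{Main Results}\label{sec:main}

\begin{assumption}[Random Sensing Ensemble]\label{as:ens}
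The rows $\bm\Phi_i$, the noise entries $\epsilon_i$ and the dithers $\tau_i$
are all independent. The rows are centered and isotropic, with
$\|\bm\Phi_i\|_{\psi_2}$ bounded by an absolute constant. The $\epsilon_i$ are
centered\footnote{Centering is tacit in \cite{CLDN}, where it enters through
the bound $\|\bm\epsilon\|_{\psi_2}\lesssim E$. It cannot be dropped. Take
$\delta=1$, $\bm\epsilon=-\bm1$, $\K_x=\{0\}$, $\bv^\star=\bm1/\sqrt m$,
$\K_v=[-1,1]\bv^\star$, and $g(\bv)=\|\bm O\bv\|_1$ with $\bm O$ orthogonal
and $\bm O\bv^\star=\bm e_1$. Then $\yq\in\{\pm\frac12\}^m$, so
$\|\hat\bv\|_2\le\frac12$ and the error is at least $\frac12$, whereas
\eqref{eq:bound} would give $O(\sqrt{\log m/m})$.} with
$\|\epsilon_i\|_{\psi_2}\le E$. The $\tau_i$ are uniform on
$[-\frac\delta2,\frac\delta2]$.
\end{assumption}

We join the two unknowns, and we join the noise and the dither:
\[
 \z=(\x,\bv),\qquad \A\z=\bm\Phi\x+\sqrt m\,\bv,\qquad
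 \bm\eta=\bm\epsilon+\bm\tau,\qquad \sigma=E+\delta .
\]
The measurements of $\z$ are then $\yq(\z)=\Q(\A\z+\bm\eta)$. Define the
\emph{potential}
\[
 X(\z)=\sum_{i=1}^mP\big((\A\z)_i+\eta_i\big),\qquad \z\in\R^{n+m}.
\]
Summing \eqref{eq:scalar} with $a=(\A\z)_i+\eta_i$ and $b=(\A\bu)_i$ shows
that, for all $\z,\bu\in\R^{n+m}$,
\begin{equation}\label{eq:key}
 \langle\yq(\z)-\A\z,\A\bu\rangle
 \le\langle\bm\eta,\A\bu\rangle+X(\z+\bu)-X(\z)+\tfrac12\|\A\bu\|_2^2 .
\end{equation}
The right-hand side is continuous in $\z$. The next lemma controls it
uniformly.

\begin{lemma}[Increments of the Potential]\label{lem:key}
Under Assumption~\ref{as:ens}, let $H>0$ and let
$\K,\mathcal G,\mathcal L\subset\R^{n+m}$ satisfy
\begin{equation}\label{eq:net}
 \K\subset\mathcal G+\mathcal L,\qquad |\mathcal G|\le e^H,\qquad
 w_{\sqrt H}(\mathcal L)\le\delta H/\sqrt m .
\end{equation}
For each bounded $\U\subset\R^{n+m}$, with probability at least $1-e^{-H}$,
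\[
 \sup_{\z\in\K,\ \bu\in\U}|X(\z+\bu)-X(\z)|
 \lesssim\delta\sqrt m\,w_{\sqrt H}(\U)+\delta^2H .
\]
\end{lemma}

\begin{proof}
Fix $\bm p,\bm q\in\R^{n+m}$ and write $\bm p-\bm q=(\bm c,\bm d)$. Then
$X(\bm p)-X(\bm q)$ is the sum of the independent variables
$Y_i=P((\A\bm p)_i+\eta_i)-P((\A\bm q)_i+\eta_i)$. Integrating either term
over $\tau_i$ gives the mean of $P$ over a period, so $\mathbb EY_i=0$. Also
$|Y_i|\le\frac\delta2|\bm\Phi_i^\top\bm c+\sqrt m\,d_i|$. By \eqref{eq:sum},
\[
 \|X(\bm p)-X(\bm q)\|_{\psi_2}^2
 \lesssim\delta^2\sum_{i=1}^m\big(\|\bm c\|_2^2+md_i^2\big)
 =\delta^2m\|\bm p-\bm q\|_2^2 .
\]
Let $\T=\mathcal L+(\U\cup\{0\})$. Apply Proposition~\ref{prop:tal} with
$t=\sqrt{2H}$ to each set $\z'+\T$, $\z'\in\mathcal G$. Outside an event of
probability $e^He^{-2H}$, the oscillation of $X$ on every one of these sets is
at most
\[
 C\delta\sqrt m\,w_{\sqrt H}(\T)
 \le C\delta\sqrt m\,w_{\sqrt H}(\U)+C\delta^2H .
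\]
Every $\z\in\K$ lies in some $\z'+\mathcal L$, and then $\z$ and $\z+\bu$ both
lie in $\z'+\T$.
\end{proof}

Below, $\z^\star=(\x^\star,\bv^\star)$ ranges over $\K=\K_x\times\K_v$ and
$\yq=\yq(\z^\star)$. We write $\hat\z=(\hat\x,\hat\bv)$ for any solution of
the program under discussion and $\Del=\hat\z-\z^\star$, so that
$\|\Del\|_2^2=\|\hat\x-\x^\star\|_2^2+\|\hat\bv-\bv^\star\|_2^2$.

\subsection{Structured Priors with Constrained Lasso}

\begin{assumption}[Priors and Norms]\label{as:prior}
The sets $\K_x\subset\R^n$ and $\K_v\subset\R^m$ are nonempty and bounded, and
$f$ and $g$ are norms on $\R^n$ and $\R^m$.
\end{assumption}

In \cite{CLDN} each set is moreover a structured cone intersected with the
unit ball. We will not need this. Constrained Lasso is the program
\begin{equation}\label{eq:lasso}
 \min_{\z=(\x,\bv)}\|\yq-\A\z\|_2\quad\text{subject to}\quad
 f(\x)\le f(\x^\star),\quad g(\bv)\le g(\bv^\star).
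\end{equation}
The following is the theorem of \cite[Section 3.1]{CLDN}. The three small
constants in its hypotheses are replaced here by $1$.

\begin{theorem}[Uniform Recovery via Constrained Lasso]\label{thm:main}
Under Assumptions~\ref{as:ens} and~\ref{as:prior}, let
$\D_x=\bigcup_{\x\in\K_x}\D_f(\x)$ and $\D_v=\bigcup_{\bv\in\K_v}\D_g(\bv)$.
For $\rho_1,\rho_2>0$ put
\[
 \Gamma=\gamma(\D_x\cap\mathbb S^{n-1})+\gamma(\D_v\cap\mathbb S^{m-1}),
 \qquad H=\mathscr H(\K_x,\rho_1)+\mathscr H(\K_v,\rho_2),
\]
and suppose that
\begin{equation}\label{eq:cond}
 \zeta=\frac{4\delta H}m>0,\quad
 \rho_1\le\frac{\zeta}{\sqrt{\log(\delta/\zeta)}},\quad
 \omega\big((\K_x)^{(\rho_1)}_{\rm loc}\big)
   \le\zeta\sqrt{\frac{m\zeta}\delta},\quad
 \rho_2\le\zeta\sqrt{\frac\zeta\delta}.
\end{equation}
Let $m\ge C_1(\Gamma^2+H)$ with $C_1$ large enough. Then, with probability at
least $1-e^{-H}-3e^{-\Gamma^2}$, for all $\z^\star\in\K$ every solution of
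\eqref{eq:lasso} satisfies
\begin{equation}\label{eq:bound}
 \|\Del\|_2\lesssim r_0:=\frac{(E+\delta)\Gamma+\delta\sqrt H}{\sqrt m}.
\end{equation}
\end{theorem}

\begin{proof}
We first record what the hypotheses give. If $\Del\ne0$, the constraints put
$\Del/\|\Del\|_2$ in $\mathcal S=(\D_x\times\D_v)\cap\mathbb S^{n+m-1}$. Each
block of a point of $\mathcal S$ lies in its cone and has norm at most $1$, so
$\gamma(\mathcal S)\le\Gamma$. Next, let $\mathcal G$ be the product of a
smallest $\rho_1$-net of $\K_x$ and a smallest $\rho_2$-net of $\K_v$, and let
$\mathcal L=(\K_x)^{(\rho_1)}_{\rm loc}\times\B_2^m(\rho_2)$. When $m\ge576H$,
\eqref{eq:cond} gives $\rho_1,\rho_2\le\zeta$ and, since $m\zeta/\delta=4H$,
\begin{equation}\label{eq:check}
 w_{\sqrt H}(\mathcal L)
 \le\omega\big((\K_x)^{(\rho_1)}_{\rm loc}\big)+\sqrt m\rho_2
   +\sqrt H(\rho_1+\rho_2)
 \le6\zeta\sqrt H\le\frac{\delta H}{\sqrt m}.
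\end{equation}
Thus \eqref{eq:net} holds. Set $r=C_0r_0$, with $C_0\ge1$ to be fixed in
Step~3.

\medskip\noindent\textbf{Step 1: Problem Reduction.}
Suppose that $\|\Del\|_2\ge2r$ for some $\z^\star\in\K$. Expanding
$\|\yq-\A\hat\z\|_2^2\le\|\yq-\A\z^\star\|_2^2$ gives
$\|\A\Del\|_2^2\le2\langle\yq-\A\z^\star,\A\Del\rangle$. Let
$s=r/\|\Del\|_2\le\frac12$ and $\bu=s\Del\in r\mathcal S$. Then
\[
 \|\A\bu\|_2^2\le\tfrac s2\|\A\Del\|_2^2
 \le\langle\yq-\A\z^\star,\A\bu\rangle .
\]
Inserting \eqref{eq:key}, we obtain
\begin{equation}\label{eq:red}
 \frac12\underbrace{\inf_{\bu\in r\mathcal S}\|\A\bu\|_2^2}_{I_1}
 \le\underbrace{\sup_{\bu\in r\mathcal S}\langle\bm\eta,\A\bu\rangle}_{I_2}
 +\underbrace{\sup_{\z\in\K,\ \bu\in r\mathcal S}
   \big(X(\z+\bu)-X(\z)\big)}_{I_3}.
\end{equation}
This inequality no longer involves $\z^\star$. It suffices to show that it
fails with the stated probability.

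\medskip\noindent\textbf{Step 2: Bounding $I_1,I_2,I_3$.}
Apply Proposition~\ref{prop:dev} and Lemma~\ref{lem:noise} with $t=\Gamma$,
and Lemma~\ref{lem:key}, all to the set $r\mathcal S$. Since
$w_t(r\mathcal S)\le r(\Gamma+t)$ and $m\ge C_1\Gamma^2$, they give
\begin{align*}
 I_1&\ge r^2(\sqrt m-C\Gamma)^2\ge mr^2/4,\\
 I_2&\lesssim\sigma\sqrt m\,r\Gamma\le mrr_0,\\
 I_3&\lesssim\delta\sqrt m\,r(\Gamma+\sqrt H)+\delta^2H
     \le mrr_0+mr_0^2\le2mrr_0 .
\end{align*}
The failure probabilities are at most $e^{-\Gamma^2}$, $2e^{-\Gamma^2}$ and
$e^{-H}$, respectively.

\medskip\noindent\textbf{Step 3: Combining Everything.}
When these three bounds hold, \eqref{eq:red} implies $r\le Cr_0$ with $C$
independent of $C_0$. Choose $C_0>C$. Then \eqref{eq:red} fails, and
$\|\Del\|_2<2C_0r_0$ for all $\z^\star\in\K$.
\end{proof}

\begin{remark}[The Role of $\zeta$]
In \cite{CLDN}, $\zeta$ is the width of a buffer around the thresholds. Our
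proof has no buffer, and \eqref{eq:cond} is used only to check the weaker
condition \eqref{eq:net}. The latter allows a net as coarse as
$\delta\sqrt{H/m}$, up to a constant, when the local widths are small enough.
Condition \eqref{eq:cond} requires a net finer than $4\delta H/m$.
\end{remark}

\subsection{Structured Priors with Unconstrained Lasso}\label{sec:un}
Put $h(\z)=\lambda_1f(\x)+\lambda_2g(\bv)$ and consider
\begin{equation}\label{eq:pen}
 \min_{\z}\ \|\yq-\A\z\|_2^2+h(\z).
\end{equation}
We take the hypotheses on the norms from \cite[Section 3.2]{CLDN}.

\begin{assumption}[Decomposable Norm]\label{as:dec}
We have $f\ge\|\cdot\|_2$. For each $\x\in\K_x$ there are subspaces
$\mathcal X\subset\overline{\mathcal X}$ with $\x\in\mathcal X$ such that
$f\le\alpha_x\|\cdot\|_2$ on $\overline{\mathcal X}$, and
$f(\bm a+\bm b)=f(\bm a)+f(\bm b)$ for $\bm a\in\mathcal X$ and
$\bm b\in\overline{\mathcal X}^\perp$. The same holds for $g$ and $\K_v$, with
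a constant $\alpha_v$.
\end{assumption}

\begin{theorem}[Uniform Recovery via Unconstrained Lasso]\label{thm:un}
Under Assumptions~\ref{as:ens}--\ref{as:dec}, let $H$ be as in
Theorem~\ref{thm:main} and suppose \eqref{eq:cond}. Put
\[
 \Lambda=\lambda_1\alpha_x+\lambda_2\alpha_v,\qquad
 \kappa=\frac{\omega(\B_f)}{\lambda_1}+\frac{\omega(\B_g)}{\lambda_2},\qquad
 t=\min\{\omega(\B_f),\omega(\B_g)\}.
\]
Suppose that, with $C_1$ large enough,
\[
 \lambda_1\ge C_1\sigma\sqrt m\,\omega(\B_f),\qquad
 \lambda_2\ge C_1\sigma\sqrt m\,\omega(\B_g),\qquad
 m\ge C_1(\Lambda^2\kappa^2+H).
\]
Then, with probability at least $1-e^{-H}-3e^{-t^2}$, for all $\z^\star\in\K$
every solution of \eqref{eq:pen} satisfies
$\|\Del\|_2\lesssim r_0:=\Lambda/m+\delta\sqrt{H/m}$.
\end{theorem}

\begin{proof}
The hypotheses give $\theta:=\sqrt m\,\kappa(\sigma+r_0)\le5C_1^{-1/2}$ and
$t\le\sqrt m$, and \eqref{eq:net} holds by \eqref{eq:check}. Let $r=C_0r_0$
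with $C_0\ge1$, and let $\U=\{\bu:m\|\bu\|_2^2+h(\bu)\le mr^2\}$. Then
$\rad(\U)\le r$. Also $\U\subset mr^2(\lambda_1^{-1}\B_f\times
\lambda_2^{-1}\B_g)$, and $\B_f,\B_g$ have radius at most $1$, so
$w_t(\U)\le2mr^2\kappa$.

\medskip\noindent\textbf{Step 1: Problem Reduction.}
Split $\bm c\in\R^n$ as $\bm c_1+\bm c_2$ along the subspaces
$\overline{\mathcal X}$ and $\overline{\mathcal X}^\perp$ attached to
$\x^\star$. Then
\[
 f(\x^\star)-f(\x^\star+\bm c)\le f(\bm c_1)-f(\bm c_2)
 \le2\alpha_x\|\bm c\|_2-f(\bm c),
\]
and likewise for $g$. Comparing the objective at $\hat\z$ and $\z^\star$
therefore gives
\[
 \|\A\Del\|_2^2+h(\Del)
 \le2\langle\yq-\A\z^\star,\A\Del\rangle+2\Lambda\|\Del\|_2 .
\]
Suppose that $\|\Del\|_2\ge2r$. Choose $s\in(0,\frac12]$ so that $\bu=s\Del$
satisfies $m\|\bu\|_2^2+h(\bu)=mr^2$. Multiply the last display by $s$, use
$s\ge2s^2$, and insert \eqref{eq:key}:
\begin{equation}\label{eq:red2}
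 \|\A\bu\|_2^2+h(\bu)\le2\langle\bm\eta,\A\bu\rangle
 +2\big(X(\z^\star+\bu)-X(\z^\star)\big)+2\Lambda r .
\end{equation}

\noindent\textbf{Step 2: Bounding the Random Terms.}
Apply Proposition~\ref{prop:dev}, Lemma~\ref{lem:noise} and
Lemma~\ref{lem:key} to $\U$. With the stated probability, for all $\bu\in\U$
and $\z\in\K$,
\begin{align*}
 m\|\bu\|_2^2&\le2\|\A\bu\|_2^2+C(mr^2\kappa)^2
   \le2\|\A\bu\|_2^2+CC_0^2\theta^2mr^2,\\
 \langle\bm\eta,\A\bu\rangle&\lesssim\sigma\sqrt m\cdot mr^2\kappa
   \le\theta mr^2,\\
 X(\z+\bu)-X(\z)&\lesssim\delta\sqrt m\,(mr^2\kappa+r\sqrt H)+\delta^2H
   \le(\theta+2/C_0)\,mr^2 .
\end{align*}

\noindent\textbf{Step 3: Combining Everything.}
Since $\Lambda r\le mr^2/C_0$, these bounds and \eqref{eq:red2} yield
\[
 mr^2=m\|\bu\|_2^2+h(\bu)\le C\big(C_0^{-1}+\theta+C_0^2\theta^2\big)mr^2 .
\]
This is false if we take first $C_0$ and then $C_1$ large. Hence
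$\|\Del\|_2<2r$.
\end{proof}

\begin{remark}[The Cost of Uniformity]
The theorem in \cite[Section 3.2]{CLDN} has the same condition on $m$, up to
constants, but its parameters also satisfy
$\lambda_1,\lambda_2\gtrsim\delta\sqrt{mH}$. As $\alpha_x+\alpha_v\ge1$, our
bound then reduces to its bound $O(\Lambda/m)$. Theorem~\ref{thm:un} also
allows the smaller parameters of the non-uniform theory \cite{SCL}, for which
\[
 \|\Del\|_2\lesssim
 \frac{\sigma\big(\alpha_x\omega(\B_f)+\alpha_v\omega(\B_g)\big)
       +\delta\sqrt H}{\sqrt m}.
\]
In \cite{CLDN} the term $\delta\sqrt H$ carries the extra factor
$\alpha_x+\alpha_v$, and it was asked whether this loss can be avoided. For an
$s$-sparse signal and a $k$-sparse corruption, the factor removed is
$\sqrt s+\sqrt k$.
\end{remark}

\subsection{Generative Priors}\label{sec:gen}

\begin{assumption}[Generative Priors]\label{as:gen}
We have $\K_x=G_1(\B_2^{k_1}(R_1))$ and $\K_v=G_2(\B_2^{k_2}(R_2))$, where
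$G_j$ is $L_j$-Lipschitz for $j=1,2$.
\end{assumption}

The next statement contains the theorem of \cite[Section 3.3]{CLDN}, which
assumes $m\lesssim n$, when the logarithms there are read as at least $1$.

\begin{theorem}[Uniform Recovery with Generative Priors]\label{thm:gen}
Under Assumptions~\ref{as:ens} and~\ref{as:gen}, let $\mu\in(0,1)$,
$n_1=\max\{n,m\}$, $n_2=m$, and
\[
 \Gamma^2=\sum_{j=1}^2k_j\log\Big(e+\frac{L_jR_j}\mu\Big),\qquad
 H=\sum_{j=1}^2k_j\log\Big(e+\frac{4L_jR_jn_j}{\mu\delta k_j}\Big).
\]
Let $m\ge C_1E^2\Gamma^2/\mu^2+C_1(1+\delta^2/\mu^2)H$ with $C_1$ large
enough. Then, with probability at least $1-4e^{-\Gamma^2}$, for all
$\z^\star\in\K$ every minimizer of $\|\yq-\A\z\|_2$ over $\z\in\K$ satisfies
$\|\Del\|_2\le\mu$.
\end{theorem}

\begin{proof}
Since $n_j\ge m\ge(1+\delta^2)k_j\ge\delta k_j$, we have $\Gamma^2\le H\le m$.
A Euclidean ball of radius $R$ in $\R^k$ has a $\rho$-net of size at most
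$(1+2R/\rho)^k$ \cite[Cor.~4.2.13]{Ver}. So the range of $G_j$ has a
$\rho$-net of size at most $(1+2L_jR_j/\rho)^{k_j}$. Take
$\rho_j=\delta k_j/(2n_j)$, let $\mathcal G$ be the product of the two nets,
and let $\mathcal L=\B_2^n(\rho_1)\times\B_2^m(\rho_2)$. Then
$|\mathcal G|\le e^H$ and
$w_{\sqrt H}(\mathcal L)\le\sum_j2\rho_j\sqrt{n_j}\le\delta H/\sqrt m$, so
\eqref{eq:net} holds.

Let $\mathcal S=\{\bm p/\|\bm p\|_2:\bm p\in\K-\K,\ \|\bm p\|_2\ge\mu\}$ and
$\varepsilon\in(0,1]$. Nets of radius $\mu\varepsilon/8$ in $\K_x$ and $\K_v$
approximate each such $\bm p$ by a difference $\bm q$ of net points with
$\|\bm p-\bm q\|_2\le\mu\varepsilon/2$. The normalizations of $\bm p$ and
$\bm q$ are then within $2\|\bm p-\bm q\|_2/\|\bm p\|_2\le\varepsilon$. Hence
\[
 \mathscr H(\mathcal S,2\varepsilon)
 \le\sum_{j=1}^22k_j\log\Big(1+\frac{16L_jR_j}{\mu\varepsilon}\Big).
\]
Dudley's inequality
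$\omega(\mathcal S)\lesssim\int_0^2\sqrt{\mathscr H(\mathcal S,\varepsilon)}\,
\mathrm d\varepsilon$ \cite[Thm.~8.1.10]{Ver} now gives
$\gamma(\mathcal S)\le C\Gamma$ with $C\ge1$.

Steps 1--3 of the proof of Theorem~\ref{thm:main} use only \eqref{eq:net}, the
bound on $\gamma(\mathcal S)$, the condition $m\ge C_1\Gamma^2$, and two facts
about $\hat\z$: its residual is at most that of $\z^\star$, and
$\Del/\|\Del\|_2\in\mathcal S$. Both facts hold here if $\|\Del\|_2\ge\mu$.
With the stated probability, every such error therefore satisfies
$\|\Del\|_2\le C(E\Gamma+\delta\sqrt H)/\sqrt m<\mu$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
The three recovery theorems of \cite{CLDN} follow from one lemma on the
primitive of the quantization error. Three properties of the quantizer were
used. It is monotone, which gives \eqref{eq:scalar}. Its error is bounded,
which makes the potential Lipschitz. Its error is periodic with mean zero,
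which lets the dither center the increments. The first two suggest trying the
same argument for other monotone observation models, where the mean of the
potential would have to be computed separately.

\appendix
\section{Auxiliary Facts}\label{app:aux}
We quote two published inequalities. All processes to which we apply them have
continuous paths.

\begin{proposition}[Talagrand's comparison inequality;
{\cite[Thm.~4.1]{LMPV}, \cite[Fact 1]{CL}}]\label{prop:tal}
Let $\T\subset\R^d$ be bounded, and suppose that
$\|Z(\bm p)-Z(\bm q)\|_{\psi_2}\le M\|\bm p-\bm q\|_2$ for all
$\bm p,\bm q\in\T$. For $t\ge0$, with probability at least $1-e^{-t^2}$,
\[
 \sup_{\bm p,\bm q\in\T}|Z(\bm p)-Z(\bm q)|
 \lesssim M\big(\omega(\T)+t\diam(\T)\big).
\]
\end{proposition}

The quantity in parentheses is translation invariant and is at most
$2w_t(\T)$.

\begin{proposition}[Extended matrix deviation inequality;
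{\cite[Thm.~1]{CL}}]\label{prop:dev}
Under Assumption~\ref{as:ens}, let $\U\subset\R^{n+m}$ be bounded and $t\ge0$.
With probability at least $1-e^{-t^2}$,
\[
 \sup_{\bu\in\U}\big|\|\A\bu\|_2-\sqrt m\|\bu\|_2\big|\lesssim w_t(\U).
\]
\end{proposition}

The noise estimate for the linear model is also standard (compare
\cite{CL,SCL}). We include its proof.

\begin{lemma}[Linear Noise]\label{lem:noise}
Under Assumption~\ref{as:ens}, let $\U\subset\R^{n+m}$ be bounded and
$0\le t\le\sqrt m$. With probability at least $1-2e^{-t^2}$, we have
$\sup_{\bu\in\U}|\langle\bm\eta,\A\bu\rangle|\lesssim\sigma\sqrt m\,w_t(\U)$.
\end{lemma}

\begin{proof}
The $\eta_i$ are independent and centered, with
$\|\eta_i\|_{\psi_2}\le\sigma$. Thus
$\mathbb E\exp(\|\bm\eta\|_2^2/\sigma^2)\le2^m$, and by Markov's inequality
the event $F=\{\|\bm\eta\|_2^2\le2m\sigma^2\}$ fails with probability at most
$e^{-m}\le e^{-t^2}$. Let $\bu=(\bm c,\bm d)$. Applying \eqref{eq:sum}, first
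conditionally on $\bm\eta$ and then unconditionally, gives
\[
 \|1_F\langle\bm\eta,\bm\Phi\bm c\rangle\|_{\psi_2}
   \lesssim\sigma\sqrt m\|\bm c\|_2,\qquad
 \|1_F\langle\bm\eta,\bm d\rangle\|_{\psi_2}
   \le\|\langle\bm\eta,\bm d\rangle\|_{\psi_2}\lesssim\sigma\|\bm d\|_2 .
\]
So Proposition~\ref{prop:tal} applies to the linear process
$1_F\langle\bm\eta,\A\bu\rangle$ on $\U\cup\{0\}$, with $M=C\sigma\sqrt m$.
\end{proof}

\section{Technical By-Product: Quantized Product Embedding}\label{app:qpe}
We did not need a QPE, but the version on which the three theorems of
\cite{CLDN} rest \cite[Appendix B.3]{CLDN} also follows from
Lemma~\ref{lem:key}. We do not claim the more general version in
\cite[Appendix B.2]{CLDN}. Write $\bm\xi(\z)=\yq(\z)-\A\z-\bm\epsilon$ for the
quantization noise.

\begin{corollary}[Global QPE for Structured Sets]
Under Assumption~\ref{as:ens}, let $\K_x,\K_v$ be bounded, let $H$ be as in
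Theorem~\ref{thm:main}, and suppose \eqref{eq:cond} and $m\ge576H$. For each
bounded $\mathcal E\subset\R^{n+m}$, with probability at least $1-4e^{-H}$,
\[
 \sup_{\z\in\K,\ \bu\in\mathcal E}|\langle\bm\xi(\z),\A\bu\rangle|
 \lesssim\delta\sqrt m\big(\omega(\mathcal E)+\sqrt H\rad(\mathcal E)\big).
\]
\end{corollary}

\begin{proof}
Let $w=w_{\sqrt H}(\mathcal E)$, which we may assume positive. As $H$ is the
positive logarithm of an integer, $H\ge\log2$, so it suffices to prove the
bound $C\delta\sqrt m\,w$. Replacing $\mathcal E$ by
$\mathcal E\cup(-\mathcal E)$ keeps $w$ and lets us drop the absolute value.
For $s>0$, \eqref{eq:key} applied to $s\bu$ gives
\[
 \langle\bm\xi(\z),\A\bu\rangle\le\langle\bm\tau,\A\bu\rangle
 +\frac{X(\z+s\bu)-X(\z)}s+\frac s2\|\A\bu\|_2^2 .
\]
Take $s=\delta H/(\sqrt m\,w)$ and $t=\sqrt H$. The first term is at most
$C\delta\sqrt m\,w$ by Lemma~\ref{lem:noise} with $\bm\epsilon=0$. The second
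is at most $C(\delta\sqrt m\,w+\delta^2H/s)=2C\delta\sqrt m\,w$ by
Lemma~\ref{lem:key} with $\U=s\mathcal E$. Proposition~\ref{prop:dev} gives
$\|\A\bu\|_2\le\sqrt m\rad(\mathcal E)+Cw\lesssim\sqrt{m/H}\,w$, so the third
is also at most $C\delta\sqrt m\,w$.
\end{proof}

\end{document}
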